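\documentclass[pra,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{All entanglement witnesses from three local Pauli measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all entanglement witnesses that can be evaluated from local measurements of $\sigma_x\otimes\sigma_x$, $\sigma_y\otimes\sigma_y$ and $\sigma_z\otimes\sigma_z$ on two qubits, marginals included, with no assumption on their form. We classify exactly the witnesses that are extremal in this class. They depend on seven parameters and include the six one-parameter families of Riccardi, Chru\'sci\'nski and Macchiavello. From them we obtain explicit nonlinear inequalities, one of which is violated if and only if no separable state reproduces the statistics. These inequalities detect pure states of every concurrence in $(0,1)$ that are missed both by the six families and by the covariance bound. The classification and the criterion extend to any larger number of anticommuting observables in higher dimensions, where they also cover bound entanglement.
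\end{abstract}

\maketitle

\noindent{\em Introduction.} --- An experiment that prepares entangled states often has to certify them from far fewer measurements than tomography needs. The standard tool is an entanglement witness (EW) \cite{HHH,Terhal}: a Hermitian operator that is block-positive, meaning that its mean value is nonnegative on product states, but is not positive. An EW is called decomposable if it equals $P^\Gamma+Q$ with $P,Q\geq0$, where $\Gamma$ is the partial transposition. All two-qubit EWs are of this kind. Once the measurements are fixed, only the EWs in the span of the measured operators are available. One of them has a negative mean value exactly when no separable state gives the same statistics \cite{Curty}. We then call the state {\em certifiable}.

For the set $\mathcal M=\{\sigma_x\otimes\sigma_x,\sigma_y\otimes\sigma_y,\sigma_z\otimes\sigma_z\}$, Riccardi, Chru\'sci\'nski and Macchiavello \cite{RCM} found all available EWs of the form $|\varphi\rangle\langle\varphi|^\Gamma$, which make up six one-parameter families. They noted that $P^\Gamma+Q$ can be available when $P$ and $Q$ are not, and left this case aside. Gruber {\em et al.} \cite{Gruber} recently minimized over the six families analytically, and detected more states by adding two settings. Seong {\em et al.} \cite{Seong} optimized the witnesses that use correlators only. The statistics of $\mathcal M$ can also be tested with local uncertainty relations and covariance matrices \cite{LUR,CMC}. Any particular data set can be analysed by semidefinite programming, either by searching for a completion with positive partial transpose (PPT) or through moment matrices \cite{Frerot}. To our knowledge, however, neither the available witnesses nor the certifiable states have been described explicitly.

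In this Letter we give both descriptions. Our method treats a witness as a map between Lorentz cones. The full cone of such maps is understood through the work of Loewy and Schneider \cite{LS} and of Hildebrand \cite{Hil}. We need its section by the span of the measured operators, and most extreme rays of this section are not extreme in the full cone.

\vspace{.1cm}

\noindent{\em Two qubits.} --- The statistics of $\mathcal M$ amount to the nine numbers
\[
a_k=\langle\sigma_k\otimes I\rangle,\qquad b_k=\langle I\otimes\sigma_k\rangle,\qquad t_k=\langle\sigma_k\otimes\sigma_k\rangle,\qquad k=x,y,z.
\]
The available operators are therefore
\begin{equation}\label{W}
W=\alpha\, I\otimes I+\sum_k\big(p_k\,\sigma_k\otimes I+q_k\, I\otimes\sigma_k+c_k\,\sigma_k\otimes\sigma_k\big),
\end{equation}
with real coefficients. Let $\K$ be the cone of block-positive operators of this form. Throughout, {\em extremal} means spanning an extreme ray of $\K$. Every element of $\K$ is a sum of extremal ones.

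For an axis $j$ define the two-sheeted hyperboloid
\[
H_j=\Big\{\xi\in\mathbb R^3:\ \xi_j^2-\sum_{k\neq j}\xi_k^2=1\Big\}.
\]
Given $\xi,\eta\in H_j$ and real numbers $r$ and $\theta_k$ $(k\ne j)$, put $\epsilon=\sgn(\xi_j\eta_j)$ and
\begin{equation}\label{fam}
W=\frac{\epsilon}{2}\sum_{\pm}e^{\pm r}(\xi_j\pm\sigma_j)\otimes(\eta_j\pm\sigma_j)
+\frac12\sum_{k\neq j}\Big[e^{-i\theta_k}(\sigma_k+i\xi_k)\otimes(\sigma_k+i\eta_k)+{\rm h.c.}\Big].
\end{equation}
This seven-parameter family has the form \eqref{W}, with
\begin{equation}\label{coef}
\begin{aligned}
(c_j,p_j,q_j)&=\epsilon\,(\cosh r,\ \eta_j\sinh r,\ \xi_j\sinh r),\\
(c_k,p_k,q_k)&=(\cos\theta_k,\ \eta_k\sin\theta_k,\ \xi_k\sin\theta_k),\qquad k\neq j,\\
\alpha&=c_j\xi_j\eta_j-\textstyle\sum_{k\neq j}c_k\xi_k\eta_k .
\end{aligned}
\end{equation}
Our main result is that it detects everything that $\mathcal M$ can detect.

\begin{thm}\label{T1}
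The operators \eqref{fam} are block-positive, and $\K$ is the closed convex cone that they generate. The statistics $(a,b,t)$ of a state can be reproduced by a separable state if and only if
\begin{equation}\label{crit}
\sum_{k\neq j}\sqrt{(t_k-\xi_k\eta_k)^2+(a_k\eta_k+b_k\xi_k)^2}\ \leq\ \sqrt{(t_j+\xi_j\eta_j)^2-(a_j\eta_j+b_j\xi_j)^2}
\end{equation}
for every $j$ and all $\xi,\eta\in H_j$.
\end{thm}

The proof is in Appendix \ref{AppB}. Let $e_k$ denote the coordinate vectors. The six families of \cite{RCM} are, up to normalization, the case $\xi=\pm\eta=e_j$, $\theta_k\in\{0,\pi\}$, $c_xc_yc_z>0$. For these $\xi$ and $\eta$, Eq.~\eqref{crit} becomes
\[
\Big(\sum_{k\neq j}|t_k|\Big)^2+(a_j\pm b_j)^2\leq(1\pm t_j)^2,
\]
an inequality of the kind found in \cite{US,Gruber}. So the earlier test uses only the vertices of the hyperboloids.

We can also say exactly which operators are extremal. Write $C={\rm diag}(c_k)$ and $G={\rm diag}(g_k)$, where $g_k=1/(c_k^2-1)$ if $c_k^2\neq1$ and $g_k=0$ otherwise. We say that \eqref{W} is of {\em type I} if $c_j^2>1$ for exactly one index $j$, if $p_k=q_k=0$ whenever $c_k^2=1$, and if
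\begin{equation}\label{I}
p^TGp=q^TGq=1,\qquad \alpha=p^TGCq>0 .
\end{equation}
For such an operator we set $\delta=\min_{\tau\in\mathbb R}|G(\tau q-Cp)|$. We say that \eqref{W} is of {\em type II} if, for some $\lambda>0$,
\begin{equation}\label{II}
C^2=I,\qquad p=\lambda Cq,\qquad 2\alpha=\lambda+\lambda^{-1}+\lambda|q|^2 .
\end{equation}
Operators of type I belong to the family \eqref{fam}, and those of type II are limits of it.

\begin{thm}\label{T2}
Up to positive factors, the extremal elements of $\K$ are exactly the following.
\begin{enumerate}
\item The positive operators $(I\pm\sigma_k)\otimes(I\pm\sigma_k)$, with independent signs, and $(I-m\cdot\sigma)\otimes I$ and $I\otimes(I-m\cdot\sigma)$, where the unit vector $m$ is not on a coordinate axis.
\item The operators of type I such that
\begin{enumerate}
\item[(a)] $\delta\leq1$;
\item[(b)] $(p_k,q_k)\neq(0,0)$ whenever $c_k^2\neq1$;
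\item[(c)] if $p_k^2=q_k^2$ for all $k$, then $\delta<1$ and $c_k^2=1$ for some $k$.
\end{enumerate}
\item The operators of type II with $|1-\lambda^{-1}|\leq|q|\leq1+\lambda^{-1}$, apart from two cases: $q$ has exactly one nonzero entry; or $\lambda=1$, $|q|=2$ and $q$ has exactly two nonzero entries.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{AppC}. The operators of type II are linearized local uncertainty relations \cite{LUR}. Minimizing their mean value over $q$, $\lambda$ and $C$ gives the known covariance bound \cite{CMC}
\begin{equation}\label{cov}
\sum_k|t_k-a_kb_k|\leq\sqrt{(1-|a|^2)(1-|b|^2)} .
\end{equation}
The new detecting power comes from type I.

\begin{ex}\label{E1}
For $0<\kappa<1$ the state
\[
|\psi_\kappa\rangle=\sqrt{1-\kappa}\,|00\rangle+\sqrt{\kappa/2}\,\big(i|01\rangle+|10\rangle\big)
\]
has concurrence $\kappa$. With $\beta=\sqrt{2\kappa(1-\kappa)}$, its statistics are
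\[
a=(\beta,0,1-\kappa),\qquad b=(0,\beta,1-\kappa),\qquad t=(0,0,1-2\kappa).
\]
Since $a_y=t_y=0$, they are unchanged by transposing the first qubit. Hence no witness $P^\Gamma$, with $P\geq0$ of the form \eqref{W} and of any rank, detects the state. This covers the whole class considered in \cite{RCM}. The correlator bound $\sum_k|t_k|\leq1$ of \cite{Seong} holds. So does \eqref{cov}, where both sides equal $\kappa^2$.

Now take $j=z$, $s>0$, $\xi=(0,s,\sqrt{1+s^2})$ and $\eta=(s,0,\sqrt{1+s^2})$. Then \eqref{crit} reads
\[
2\beta s\leq s\sqrt{s^2+2\beta^2},
\]
which fails for $s<\sqrt2\beta$. Thus every $|\psi_\kappa\rangle$ is certifiable. A little white noise preserves the violation and moves the data into the interior of the convex set allowed by the earlier tests, so an open set of states is gained.

For $s=3/4$, $\sinh r=-4/3$ and $\theta_x=\theta_y=-\pi/2$, Eq.~\eqref{fam} gives
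\begin{equation}\label{Wex}
48\,W=125\,I\otimes I+80(\sigma_z\otimes\sigma_z-\sigma_z\otimes I-I\otimes\sigma_z)-36(\sigma_x\otimes I+I\otimes\sigma_y),
\end{equation}
and $\langle48\,W\rangle=-3$ in the state $|\psi_{2/3}\rangle$.
\end{ex}

The witness \eqref{Wex} is of type I with $\delta^2=625/656$, and it satisfies (b) and $p_x^2\neq q_x^2$. All nearby values of the seven parameters therefore give extremal EWs. These lie on distinct rays, because the scale of an extremal type I operator is fixed by the relation $\lambda\mu=1$ of Appendix \ref{AppC}. The next statement shows that all of them are needed.

\begin{pro}\label{P1}
Normalize the nonzero elements of $\K$ by $\alpha=1$. A set $\mathcal S$ of such elements detects every certifiable state if and only if its closure contains all normalized extremal EWs.
\end{pro}

Sufficiency holds because every certifiable state is detected by an extremal EW. For necessity, let $W$ be an EW that is an exposed point of the compact base $\{\alpha=1\}$ of $\K$. By duality there is a separable state $\rho_0$ such that $\Tr(\rho_0\,\cdot\,)$ vanishes on the base only at $W$. Choose a state $\rho_1$ with $\Tr(\rho_1W)<0$. For $0<\omega<1$ the state $(1-\omega)\rho_0+\omega\rho_1$ is certifiable, so some $W_\omega\in\mathcal S$ detects it. As $\omega\to0$ this forces $\Tr(\rho_0W_\omega)\to0$, and hence $W_\omega\to W$. Finally, the exposed points of a compact convex set are dense among its extreme points (Straszewicz's theorem \cite{Rock}), and having a negative eigenvalue is an open condition. This proves the proposition. In particular, no semialgebraic family of witnesses with fewer than seven parameters detects all certifiable states.

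Theorem \ref{T1} requires no change in the experiment and can be applied to data already recorded. For each of the three axes $j$ one searches for a violation of \eqref{crit} over the four free coordinates of $\xi$ and $\eta$ and the relative sign of $\xi_j$ and $\eta_j$. A violation certifies entanglement and supplies a linear witness \eqref{fam}. If no violation exists, no other processing of the same statistics can certify it.

\vspace{.1cm}

\noindent{\em Higher dimensions.} --- Let $n\geq3$, and let $A_1,\dots,A_n$ and $B_1,\dots,B_n$ be observables on two finite-dimensional systems with
\[
A_kA_l+A_lA_k=2\delta_{kl}I,\qquad B_kB_l+B_lB_k=2\delta_{kl}I .
\]
Suppose that the $n$ settings $A_k\otimes B_k$ are measured.

\begin{thm}\label{T3}
Theorems \ref{T1} and \ref{T2} and Proposition \ref{P1} remain true with $\mathbb R^3$ replaced by $\mathbb R^n$, and with $\sigma_k$ replaced by $A_k$ on the first system and by $B_k$ on the second.
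\end{thm}

To see this, note that $(u\cdot A)^2=|u|^2I$ for $u\in\mathbb R^n$, so the vector of mean values $\langle A_k\rangle$ lies in the unit ball. Conversely, each $u$ in the ball is attained by the state $(I+u\cdot A)/\Tr I$. The same holds for the $B_k$. The proofs in the appendices use nothing else about the local state spaces, and are written for general $n$.

In this setting the PPT condition no longer describes the separable statistics, but \eqref{crit} still does.

\begin{ex}
On $\mathbb C^4$ let $A_k=B_k$ run over $\sigma_x\otimes\sigma_x$, $\sigma_x\otimes\sigma_y$, $\sigma_x\otimes\sigma_z$, $\sigma_y\otimes I$ and $\sigma_z\otimes I$. The five involutions $A_k\otimes A_k$ commute and their product is $I$, so their sum is at least $-3$. Partial transposition changes the sign of two of them, which preserves this bound. Therefore
\[
\rho=\frac1{16}\Big(I\otimes I+\frac13\sum_kA_k\otimes A_k\Big)
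\]
is a PPT state. For $\xi=-\eta=e_j$, Eq.~\eqref{crit} would require $4/3\leq2/3$. So the family \eqref{fam} contains indecomposable EWs. Its member $I\otimes I-\sum_kA_k\otimes A_k$ is, up to a factor, the witness of Breuer and Hall \cite{BH}.
\end{ex}

\noindent{\em Conclusions.} --- We have found all extremal witnesses available from $\mathcal M$, together with a necessary and sufficient condition for its statistics to certify entanglement. The same solution holds for any larger number of anticommuting settings. For two qubits the criterion still involves a search over four real parameters, which we have not carried out in closed form. The Gell-Mann settings proposed in \cite{RCM} and the multipartite case are not covered by our results.

\appendix

\section{Structure of the extremal witnesses}\label{AppA}

We identify $W$ with its mean value on product states,
\[
f(u,v)=\alpha+p\cdot u+q\cdot v+u\cdot Cv,\qquad u,v\in\mathbb R^n,\quad |u|,|v|\leq1 .
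\]
Thus $f\in\K$ means $f\geq0$. This implies $|p_k|,|q_k|,|c_k|\leq\alpha$, so $\K$ has the compact base $\{\alpha=1\}$ and is generated by its extreme rays.

A strictly positive $f$ is interior to $\K$ and is not extremal. Any other $f\in\K$, being affine in each variable, vanishes at a pair of unit vectors $(u_0,v_0)$. We call such a pair a {\em zero}. A nonnegative affine function on the ball that vanishes at $u_0$ is a multiple of $1-u_0\cdot u$. Applying this to $f(\cdot,v_0)$, and likewise to $f(u_0,\cdot)$, gives
\begin{equation}\label{nf}
f=\lambda(1-u_0\cdot u)+\mu(1-v_0\cdot v)+(u-u_0)\cdot C(v-v_0),
\end{equation}
with $\lambda=f(0,v_0)\geq0$ and $\mu=f(u_0,0)\geq0$. Comparing coefficients,
\begin{equation}\label{pq}
p=-\lambda u_0-Cv_0,\qquad q=-\mu v_0-Cu_0,\qquad \alpha=\lambda-q\cdot v_0=\mu-p\cdot u_0 .
\end{equation}
When $\lambda\mu=1$ it follows that
\begin{equation}\label{uv}
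(C^2-I)v_0=\lambda q-Cp,\qquad (C^2-I)u_0=\mu p-Cq .
\end{equation}

The first lemma is a version of the criterion of \cite{LS} in which the multiplier is explicit.

\begin{lem}\label{L1}
A function \eqref{nf} with $\lambda,\mu>0$ belongs to $\K$ if and only if
\[
N:=qq^T+\lambda\mu I-C^2\geq0 .
\]
\end{lem}

\begin{proof}
Put $w=v-v_0$. By \eqref{pq}, $\alpha+q\cdot v=\lambda+q\cdot w$ and $p+Cv=-\lambda u_0+Cw$. Using $q+Cu_0=-\mu v_0$ and $1-|v|^2=-2v_0\cdot w-|w|^2$, we find, for any $\lambda$ and $\mu$,
\begin{equation}\label{id}
(\alpha+q\cdot v)^2-|p+Cv|^2=\lambda\mu(1-|v|^2)+w^TNw .
\end{equation}
Moreover $\min_uf(u,v)=\alpha+q\cdot v-|p+Cv|$.

If $f\geq0$, then $w^TNw\geq0$ for all unit $v$. Multiples of these chords $w$ include every vector not orthogonal to $v_0$, so $N\geq0$. Conversely, if $N\geq0$, then \eqref{id} is strictly positive on the open ball. There $\alpha+q\cdot v$ never vanishes, and it is positive near $v_0$. Hence it exceeds $|p+Cv|$ on the open ball, and $f\geq0$.
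\end{proof}

From now on $E=\ker(C^2-I)$ denotes the span of the $e_k$ with $c_k^2=1$.

\begin{lem}\label{L2}
The operators in item 1 of Theorem \ref{T2} are extremal. Every other extreme ray of $\K$ contains an operator of type I or II.
\end{lem}

\begin{proof}
Fix a unit vector $v_0$. The $f\in\K$ with $f(\cdot,v_0)\equiv0$ form a face of $\K$. They have the form $f(u,0)(1-v_0\cdot v)$, and their bilinear part must be diagonal. If $v_0$ is not on a coordinate axis, this makes $f(u,0)$ constant. If $v_0=\pm e_k$, it makes $f(u,0)$ a nonnegative combination of $1+u_k$ and $1-u_k$. The extreme rays of these faces, and of those with $u$ and $v$ exchanged, are the ones in item 1. This settles the case $\lambda\mu=0$.

Let $f$ be extremal with $\lambda\mu>0$, and rescale it so that $\lambda\mu=1$. There are two cases.

Suppose first that some $w\in\ker N$ has $q\cdot w=1$. Then $(C^2-I)w=q$, so $q\perp E$ and $q^TGq=1$. By \eqref{uv}, also $p\perp E$, and modulo $E$ we have $v_0=G(\lambda q-Cp)$ and $u_0=G(\mu p-Cq)$. The two expressions for $\alpha$ in \eqref{pq} become
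\[
\alpha=p^TGCq,\qquad \alpha=\mu(1-p^TGp)+p^TGCq ,
\]
which gives \eqref{I}. Since $q^TGq>0$, some $c_j^2$ exceeds $1$. If two did, their coordinate plane would contain a vector $w'\perp q$ with $w'^TNw'<0$. So $f$ is of type I.

Suppose instead that $\ker N\subset q^\perp$. Then $\ker N=E\cap q^\perp$. Assume that $c_k^2\neq1$ for some $k$, and vary $c_k$ in \eqref{nf}, keeping $u_0,v_0,\lambda,\mu$ fixed. Only the $k$th entry of $q$ changes, so $N$ still annihilates the subspace $E\cap q^\perp$. For small variations $N$ also stays positive definite on the orthogonal complement. By Lemma \ref{L1}, $f\pm\omega(u_k-u_{0k})(v_k-v_{0k})\in\K$ for small $\omega$, which contradicts extremality. Hence $C^2=I$. Now \eqref{uv} gives $p=\lambda Cq$, and \eqref{pq} gives
\[
\alpha=\lambda+\mu+u_0\cdot Cv_0,\qquad \lambda|q|^2=\lambda+\mu+2u_0\cdot Cv_0 .
\]
So $f$ is of type II.
\end{proof}

\section{Proof of Theorem 1}\label{AppB}

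{\em Block-positivity.} We use the Cauchy--Schwarz inequality, as is done for many separability criteria \cite{WHG}. For $|u|\leq1$ and $\xi\in H_j$,
\[
\sum_{k\neq j}|u_k+i\xi_k|^2\leq(1-u_j^2)+(\xi_j^2-1)=\xi_j^2-u_j^2,
\]
and the same holds for $v$ and $\eta$. On a product state, the second term of \eqref{fam} therefore has modulus at most $\sqrt{(\xi_j^2-u_j^2)(\eta_j^2-v_j^2)}$. The numbers $\epsilon(\xi_j\pm u_j)(\eta_j\pm v_j)$ are nonnegative because $|\xi_j|,|\eta_j|\geq1$. By the inequality between arithmetic and geometric means, the first term is at least the same square root.

{\em Type I lies in the family.} Given an operator of type I, put $\epsilon=\sgn c_j$, $\cosh r=|c_j|$ and $\cos\theta_k=c_k$. Solve the first two lines of \eqref{coef} for $\xi$ and $\eta$, taking $\xi_k=\eta_k=0$ when $c_k^2=1$. Then \eqref{I} says that $\xi,\eta\in H_j$ and that $\alpha$ is as in \eqref{coef}. Since $|\xi_j\eta_j|>\sum_{k\neq j}|\xi_k\eta_k|$, the sign of $\alpha$ is that of $c_j\xi_j\eta_j$. Thus $\alpha>0$ gives $\epsilon=\sgn(\xi_j\eta_j)$, as required.

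{\em Type II lies in its closure.} The reflection $v_k\to-v_k$ preserves type II. It also preserves the family: replace $\eta_k$ by $-\eta_k$ and, if $k\neq j$, replace $\theta_k$ by $\theta_k+\pi$. So we may assume $C=I$. Fix $j$, and for large $R$ take
\[
\xi_j=\sqrt{1+R^2},\qquad \eta_j=\sqrt{1+\lambda^2R^2},\qquad \xi_k=\frac{R}{\sqrt{n-1}},\qquad \eta_k=\lambda\xi_k\quad(k\neq j),
\]
with $\sinh r=q_j/\xi_j$ and $\theta_k=\arcsin(q_k/\xi_k)$. This member of the family has the prescribed $q$. As $R\to\infty$ its other coefficients satisfy $C\to I$, $p\to\lambda q$ and
\[
\alpha=(\xi_j\eta_j-\lambda R^2)+\xi_j\eta_j(\cosh r-1)+\sum_{k\neq j}\xi_k\eta_k(1-\cos\theta_k)\ \longrightarrow\ \frac{\lambda+\lambda^{-1}}2+\frac\lambda2|q|^2 .
\]

{\em Item 1 lies in the closed cone.} For $\xi=\pm\eta=e_j$ and $r\to\pm\infty$, the operators $W/\cosh r$ tend to the four functions $(1\pm u_j)(1\pm v_j)$. A type II operator with $C=I$ and $q=-m$, divided by $\lambda$, tends to $1-m\cdot u$ as $\lambda\to\infty$. The family is symmetric under exchange of $u$ and $v$, so $1-m\cdot v$ is reached too. By Lemma \ref{L2}, the closed convex cone generated by \eqref{fam} is $\K$.

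{\em The criterion.} The statistics of separable states form a compact convex set. By the separation theorem, $(a,b,t)$ belongs to it if and only if every element of $\K$, or equivalently every operator \eqref{fam}, has nonnegative mean value. This mean value is
\[
\tfrac12\big(e^rM_++e^{-r}M_-\big)+\sum_{k\neq j}{\rm Re}\big(e^{-i\theta_k}Z_k\big),
\]
where
\[
M_\pm=\epsilon\big[t_j+\xi_j\eta_j\pm(a_j\eta_j+b_j\xi_j)\big],\qquad Z_k=t_k-\xi_k\eta_k+i(a_k\eta_k+b_k\xi_k).
\]
The $M_\pm$ are mean values of positive operators. The infimum over $r$ and the $\theta_k$ is therefore $\sqrt{M_+M_-}-\sum_{k\neq j}|Z_k|$, and it is nonnegative exactly when \eqref{crit} holds. \hfill$\square$

\section{Proof of Theorem 2}\label{AppC}

By Lemma \ref{L2}, it remains to decide which operators of types I and II are extremal. All of them lie in $\K$ by Appendix \ref{AppB}.

{\em A linear test.} Let $f\in\K$ have a zero $(u_0,v_0)$ with $\lambda\mu=1$. Then $f$ is not extremal if and only if $f\pm\omega f'\in\K$ for small $\omega$ and some $f'$ not proportional to $f$. Both functions $f\pm\omega f'$ must vanish at $(u_0,v_0)$, so $f'$ has the form \eqref{nf} with real parameters $\lambda',\mu'$ and diagonal $C'$. After subtracting a multiple of $f$ we may assume $\mu'=0$.

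Put $\Pi=I-u_0u_0^T$. The matrix
\[
L(f)=\begin{pmatrix}\lambda I+\mu v_0v_0^T+v_0u_0^TC+Cu_0v_0^T& \ C\Pi\\ \Pi C&\ \mu I\end{pmatrix}
\]
is linear in $(\lambda,\mu,C)$, and the Schur complement of its lower right block is $N/\mu$. By Lemma \ref{L1}, our condition is $L(f)\pm\omega L(f')\geq0$. For small $\omega\neq0$ this is equivalent to $\ker L(f)\subset\ker L(f')$, as usual for linear matrix inequalities \cite{RG}.

The kernel of $L(f)$ consists of the vectors $(w,-\Pi Cw/\mu)$ with $w\in\ker N$. Apply $L(f')$ to such a vector. The lower block vanishes if and only if $C'w=\gamma u_0$ for a number $\gamma=\gamma(w)$. In that case $C'\Pi Cw=\gamma Cu_0-(u_0\cdot Cw)C'u_0$, because $C$ and $C'$ commute. Inserting this into the upper block and using \eqref{pq}, we obtain the conditions
\begin{equation}\label{test}
C'w=\gamma u_0,\qquad \mu\lambda'w+\gamma(\mu v_0-Cu_0)=(q\cdot w)\,C'u_0\qquad\text{for all }w\in\ker N .
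\end{equation}
Thus $f$ is extremal if and only if \eqref{test} forces $\lambda'=0$ and $C'=0$.

{\em Zeros for type I.} Let $N=qq^T+I-C^2$ and $\ell(\tau)=G(\tau q-Cp)$. Note that $\ell(\tau)\perp E$. The equation $Nw=0$ reads $(C^2-I)w=(q\cdot w)q$, so
\[
\ker N=E\oplus\mathbb R\,Gq .
\]
The form $C^2-I$ has one positive eigenvalue and is positive on $Gq$. It is therefore nonpositive on $q^\perp$, which is the complement of $Gq$ with respect to this form. Hence $N\geq0$ on $q^\perp$, and so everywhere.

From \eqref{I} we get $-N\ell(0)=\alpha q-Cp$ and $\ell(0)^TN\ell(0)=\alpha^2-|p|^2-1$. Consequently
\begin{equation}\label{id2}
(\alpha+q\cdot v)^2-|p+Cv|^2=1-|v|^2+(v-\ell(0))^TN(v-\ell(0)).
\end{equation}
So a unit vector $v_0$ occurs in a zero if and only if $v_0=\ell(\tau)+v_E$ for some $\tau\in\mathbb R$ and $v_E\in E$. Zeros exist exactly when (a) holds, which we now assume. Comparing the gradients of \eqref{id} and \eqref{id2} at $v_0$ gives $\lambda\mu=1$ at every zero. By \eqref{pq}, $\lambda=\tau$, and the component of $u_0$ in $E$ is $-Cv_E/\tau$.

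If $E=0$ or $\delta=1$, then $v_E=0$. Otherwise, the $\tau$ with $|\ell(\tau)|\leq1$ form a nondegenerate compact interval. Each of them occurs in a zero and is therefore positive. In this case we choose $\tau$ near an endpoint, so that $0<|v_E|<\tau$. In all cases $u_0\notin E$.

{\em The test for type I.} For $w=e_k\in E$, Eq.~\eqref{test} is equivalent to $c_k'=\lambda'=0$, since $u_0\notin E$. It remains to take $w=Gq$, and from now on $\gamma=\gamma(Gq)$. The components of \eqref{test} in $E$ reduce to $\gamma v_E=0$. For $c_k^2\neq1$ we multiply the $k$th components by $c_k^2-1$ and use \eqref{uv}:
\[
c_k'q_k=\gamma(\mu p_k-c_kq_k),\qquad
\mu\lambda'q_k+\gamma(q_k-2\mu c_kp_k+c_k^2q_k)=c_k'(\mu p_k-c_kq_k).
\]
With $d_k=c_k'+\gamma c_k$, this pair is equivalent to
\begin{equation}\label{d}
d_kq_k=\gamma\mu p_k,\qquad d_kp_k=(\lambda'+\gamma\lambda)q_k .
\end{equation}

Consider first solutions with $\gamma=0$. Since $q_j\neq0$, Eq.~\eqref{d} gives $c_j'=\lambda'=0$, and then reduces to $c_k'p_k=c_k'q_k=0$. A nonzero solution of this kind exists exactly when (b) fails.

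Now suppose that a solution has $\gamma\neq0$. By \eqref{d}, $\gamma\mu p_k^2=(\lambda'+\gamma\lambda)q_k^2$. Multiplying by $g_k$ and summing gives $\gamma\mu=\lambda'+\gamma\lambda$, so $p_k^2=q_k^2$ for all $k$. Also $v_E=0$, which by our choice of zero means $E=0$ or $\delta=1$. Hence (c) fails.

Conversely, let (c) fail. Then $v_E=0$ and $p=Sq$ for a diagonal matrix $S$ of signs. The values $\gamma=1$, $d_k=\mu S_{kk}$ and $\lambda'=\mu-\lambda$ solve \eqref{d}, and $C'\neq0$ because $C'Gq=u_0$. If $E\neq0$, we set $C'=0$ on $E$ and must check that $\lambda'=0$. In this case $\delta=1$, so the zero is unique. The symmetry $f(u,v)=f(Sv,Su)$ then gives $u_0=Sv_0$, and so $\lambda=f(0,v_0)=f(u_0,0)=\mu$. This proves item 2.

{\em Type II.} For unit vectors $u$ and $v$, Eq.~\eqref{II} gives
\[
f(u,v)=\frac\lambda2\,\big|Cu+\lambda^{-1}v+q\big|^2 .
\]
So a zero exists exactly when $|1-\lambda^{-1}|\leq|q|\leq1+\lambda^{-1}$. At a zero, the parameters in \eqref{nf} are $\lambda$ and $\mu=\lambda^{-1}$, and $\ker N=q^\perp$ has dimension at least $n-1\geq2$. The linear functional $\gamma$ therefore vanishes on a nonzero vector of $\ker N$, and \eqref{test} forces $\lambda'=0$. What is left of the test is
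\[
C'w=\gamma(w)u_0,\qquad \gamma(w)(\mu v_0-Cu_0)=0\qquad\text{for all }w\perp q .
\]

If $\mu v_0\neq Cu_0$, this says that $C'$ vanishes on $q^\perp$. A nonzero diagonal matrix can do so if and only if $q$ has exactly one nonzero entry.

The equality $\mu v_0=Cu_0$ holds if and only if $\lambda=1$ and $|q|=2$, and then $q=-2v_0$. The test now says that the diagonal matrix $CC'$ maps $v_0^\perp$ into $\mathbb Rv_0$, that is, $CC'=v_0h^T+hv_0^T$ for some vector $h$. If $h\neq0$, this matrix has rank at most two and contains $v_0$ in its range, so $v_0$ has at most two nonzero entries. Conversely, if $v_0=s\,e_k+s'e_l$ with $k\neq l$, then $h=s\,e_k-s'e_l$ gives a nonzero diagonal solution. This proves item 3. \hfill$\square$

\end{document}
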